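\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{grad}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{How Many Voters Make a Large Random Election?}
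\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ voters rank $\ell$ candidates uniformly at random, the head-to-head margins become jointly normal as $n\to\infty$. Much of the theory of random elections, and a fast way of simulating them, rests on replacing the election by this limit. We determine when the replacement is valid. The total variation distance between the true margin graph and its rounded normal approximation is $\erf(\ell^2/40n)+o(1)$, and the same formula with a different explicit constant holds for the majority graph. So the limit describes all margin-based voting methods at once if and only if $n/\ell^2\to\infty$. When $n$ is of order $\ell^2$ we find the likelihood ratio, which is the exponential of a signed count of four-cycles.
\end{abstract}

\section{Introduction}

Suppose that $n$ voters each rank $\ell$ candidates, and that we compare the candidates two at a time. As Condorcet observed, the results need not fit together into a ranking: a majority can prefer $\mathsf A$ to $\mathsf B$, another $\mathsf B$ to $\mathsf C$, and a third $\mathsf C$ to $\mathsf A$. To judge how much this matters, and to compare the voting methods designed to cope with it, one asks which patterns of results are likely.

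More formally, let $M_{ij}$ be the number of voters who prefer $i$ to $j$ minus the number who prefer $j$ to $i$. The antisymmetric matrix $M$ is the \textit{margin graph}. We take $n$ odd, so the signs of the margins form a tournament $T_n$, the \textit{majority graph}. A voting method is \textit{margin based} if its outcome is a function of $M$; Borda, Minimax, Ranked Pairs and Split Cycle are examples. We work under the Impartial Culture condition, in which the ballots are independent and uniformly distributed.

Exact computation is possible only for small elections, so it has been standard since Guilbaud \cite{Gui}, Niemi and Weisberg \cite{NW}, and Garman and Kamien \cite{GK} to let $n\to\infty$; see Gehrlein's book \cite{Geh}. The central limit theorem then replaces $M$ by the normal matrix with the same covariance, which can be written as
\begin{equation}\label{eq:G}
G_{ij}=\sqrt{n/3}\,\bigl(Z_i-Z_j+\xi_{ij}\bigr).
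\end{equation}
Here the $Z_i$ and the $\xi_{ij}=-\xi_{ji}$, $i<j$, are independent standard normal variables. Harrison-Trainor \cite{HT} showed that the eigenspaces of the covariance matrix are the cycle space and the cut space of the complete graph. He proposed testing voting methods by sampling $G$ in place of ballots, and did so with up to seventy candidates. Bell \cite{Bell} and Mossel \cite{Mos} studied the limit as the number of candidates grows. A separate line of work treats a fixed number of voters and many candidates, where the normal approximation is unavailable \cite{Sau,BeL}.

The justification for using $G$ is a limit with $\ell$ fixed. It does not say how large an electorate must be for a given number of candidates. That is the question we answer.

Let $\Mt$ be $G$ with each entry rounded to the nearest odd integer. Let $T_\infty$ be the tournament of signs of $G$, or equivalently of $\Mt$; its law does not depend on $n$. Write $\TV$ for the total variation distance between the laws of two random objects, $\Phi$ for the standard normal distribution function, and $\erf(x)=2\Phi(\sqrt2\,x)-1$. Put
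\[
\kappa(x)=\frac{\Phi'(x)^2}{\Phi(x)\Phi(-x)},\qquad
\tau=\E\bigl[\kappa(Z_1-Z_2)\,\kappa(Z_2-Z_3)\,\kappa(Z_3-Z_4)\,\kappa(Z_4-Z_1)\bigr].
\]
We have $0<\tau<1$, and a rough numerical evaluation gives $\tau\approx0.03$.

\begin{theorem}\label{thm:main}
As $n+\ell\to\infty$, with no assumption on the relative sizes of $n$ and $\ell$,
\[
\TV(M,\Mt)=\erf\Bigl(\frac{\ell^2}{40\,n}\Bigr)+o(1),\qquad
\TV(T_n,T_\infty)=\erf\Bigl(\frac{\sqrt\tau\,\ell^2}{40\,n}\Bigr)+o(1).
\]
\end{theorem}

When $n$ is of order $\ell^2$ we can say exactly how a real election differs from the limit. For a four-cycle $\sC=(i,j,k,l)$ of distinct candidates and an antisymmetric matrix $x$, the product $x_\sC=x_{ij}x_{jk}x_{kl}x_{li}$ does not depend on the starting point or the direction. Summing over all $3\binom\ell4$ four-cycles, define
\[
\cyc(x)=\frac1{5n}\sum_\sC x_\sC .
\]
Let $p(x)=\Pr(M=x)$ and $q(x)=\Pr(\Mt=x)$.

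\begin{theorem}\label{thm:ratio}
Suppose that $\ell\to\infty$ and $\ell^2/n\to\lambda\in(0,\infty)$, and put $\sigma^2=\lambda^2/200$. Then $\cyc(\xi)$ converges in distribution to $\mc N(0,\sigma^2)$, and
\[
\frac{p(\Mt)}{q(\Mt)}-\exp\Bigl(\cyc(\xi)-\frac{\sigma^2}2\Bigr)\longrightarrow0\quad\text{in probability.}
\]
The laws of $M$ and $\Mt$ are mutually contiguous.
\end{theorem}

The normal density sees the cyclic part of a margin graph only through its length \cite{HT}. Theorem \ref{thm:ratio} says that the first feature beyond length which a finite electorate produces is a bias in its four-cycles. Together the two theorems give three regimes.

\begin{corollary}\label{cor:regimes}
Let $\ell\to\infty$.
\begin{enumerate}
\item If $n/\ell^2\to\infty$, then every event concerning any margin-based voting methods has the same probability for $M$ as for $\Mt$, up to an error which tends to $0$ uniformly.
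\item If $n/\ell^2$ is bounded away from $0$, then a property has probability tending to $1$ for $M$ if and only if it does for $\Mt$.
\item If $n/\ell^2\to0$, then some property of the majority graph has probability tending to $1$ for $T_n$ and to $0$ for $T_\infty$.
\end{enumerate}
\end{corollary}

The margin graph has $D=\binom\ell2$ coordinates, so the threshold lies where the number of voters is comparable to the dimension. General central limit theorems need many more voters, even for convex events. Bentkus's bound \cite{Ben} needs $n\gg\ell^7$, its recent dimension-free versions \cite{Ling,Zhi} need $n\gg\ell^6$, and the bound of Fang and Koike \cite{FK} needs $n\gg\ell^5$ up to logarithms. The general total variation bounds of Barbour, Luczak and Xia \cite{BLX} depend more heavily on the dimension. Far fewer voters suffice for rectangles \cite{CCK}, but the event that a voting method selects a given winner is usually neither a rectangle nor convex. For the particular event that there is a Condorcet winner, Caizergues, Durand, Noy, de Panafieu and Ravelomanana \cite{CDN} find the rate of convergence with $\ell$ fixed.

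The closest analogue of Theorem \ref{thm:main} is the transition from Wishart matrices to the Gaussian orthogonal ensemble. It was located by Bubeck, Ding, Eldan and R\'acz \cite{BDER} and by Jiang and Li \cite{JL}, and R\'acz and Richey \cite{RR} found an error function profile for it. Signed cycle counts appear in \cite{BDER}, and signed four-cycles in the work of Brennan, Bresler and Huang \cite{BBH} on masked Wishart matrices. The proof in \cite{RR} starts from an explicit density. The margin graph has no such formula, lives on a lattice, and is built from a discontinuous comparison of infinite rank. For a related lattice walk, that of partial Hadamard matrices with $\ell$ rows, Davis \cite{Dav} obtains a local limit theorem after order $\ell^3$ steps.

Our proof writes a truncated second moment of the likelihood ratio as an integral of the \emph{absolute value} of the Laplace transform of one ballot over complex frequencies. Plancherel's identity was used in this spirit, in fixed dimension, by Bobkov, Chistyakov and G\"otze \cite{BCG}. Recovering a likelihood ratio from its second moment is the idea behind small subgraph conditioning \cite{Jan95}. Sections \ref{sec:background}--\ref{sec:second} set up the integral, Sections \ref{sec:small} and \ref{sec:large} estimate it, and Sections \ref{sec:margin} and \ref{sec:majority} prove the theorems. The last section returns to Monte Carlo simulation.

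\section{Probability background}\label{sec:background}

We list the standard facts that we use. Throughout, $N$ is a standard normal variable, and $C$ and $c$ are positive constants which may change from line to line.

\medskip\noindent\textbf{(P1)} \cite{Rio} If $Y_1,\dots,Y_m$ are real martingale differences and $k\ge2$, then $\|\sum Y_j\|_{L^k}^2\le(k-1)\sum\|Y_j\|_{L^k}^2$.

\medskip\noindent\textbf{(P2)} \cite[Chapters 3 and 6]{BLM} Let $f$ be a real function of independent variables. If changing the $j$th variable changes $f$ by at most $c_j$, then $\Var f\le\sum c_j^2$ and $\Pr(f\le\E f-u)\le\exp(-2u^2/\sum c_j^2)$. If the variables lie in the unit ball of a Hilbert space, and $f$ is convex and $\delta$-Lipschitz for the Hilbert sum norm, then $\Pr(f>\E f+u)\le\exp(-u^2/8\delta^2)$.

\medskip\noindent\textbf{(P3)} \cite{Jan97} On polynomials of degree at most $d$ in normal variables, the $L^k$ norms with $1\le k<\infty$ are equivalent, with constants depending only on $d$ and $k$. The Hermite polynomials $\He_\alpha$ on $\mathbb R^D$ satisfy Mehler's formula: for $0\le\rho<1$,
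\[
\sum_\alpha\frac{\rho^{|\alpha|}}{\alpha!}\He_\alpha(x)\He_\alpha(y)=(1-\rho^2)^{-D/2}\exp\frac{2\rho\langle x,y\rangle-\rho^2|x|^2-\rho^2|y|^2}{2(1-\rho^2)}.
\]

\medskip\noindent\textbf{(P4)} \cite{Bar} Let $Y$ be standard normal in $\mathbb R^D$. The Segal--Bargmann transform $f\mapsto\E[f(Y)e^{\langle z,Y\rangle-\langle z,z\rangle/2}]$ sends $\He_\alpha$ to $z^\alpha$. It is an isometry into $L^2$ of the measure $\pi^{-D}e^{-|z|^2}dz$ on $\mathbb C^D$.

\medskip\noindent\textbf{(P5)} \cite{BGL,BG} A standard normal law conditioned on a convex set of positive measure satisfies the Gaussian logarithmic Sobolev inequality. Consequently, under such a law, $\Pr(f\ge\E f+u)\le e^{-u^2/2\delta^2}$ for $\delta$-Lipschitz $f$, and $\E e^{f-\E f}\le\E e^{|\nabla f|^2}$ for smooth Lipschitz $f$.

\medskip\noindent\textbf{(P6)} \cite{BL} Under a probability density $e^{-V}$ on $\mathbb R^\ell$ with $\nabla^2V$ positive definite, $\Var f\le\E\langle\nabla f,(\nabla^2V)^{-1}\nabla f\rangle$.

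\section{Random ballots}\label{sec:ballots}

The \textit{edge space} $\mc E\cong\mathbb R^D$ consists of the real antisymmetric $\ell\times\ell$ matrices, with $\langle x,y\rangle=\sum_{i<j}x_{ij}y_{ij}$. We extend this form bilinearly to the complexification $\mc E_{\mathbb C}$, and put $|x|^2=\langle\bar x,x\rangle$. We write $x_i$ for the $i$th row of $x$, $|x_i|$ for its Euclidean norm, and $x[V]$ for the restriction of $x$ to a set $V$ of candidates. The maps
\[
(\dv x)_i=\sum_jx_{ij},\qquad(\gr a)_{ij}=a_i-a_j
\]
are adjoint. The kernel of $\dv$ is the \textit{cycle space} and the image of $\gr$ is the \textit{cut space}. We have $\gr\dv=\ell\,\Pi$, where $\Pi$ is the orthogonal projection onto the cut space.

Generate a ballot by ranking independent uniform variables $U_1,\dots,U_\ell\in[-1,1]$. Its margin graph $X$ has entries
\[
X_{ij}=\sgn(U_i-U_j)=U_i-U_j+h_{ij},\qquad h_{ij}=h(U_i,U_j),
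\]
where
\begin{equation}\label{eq:h}
h(x,y)=\sgn(x-y)-x+y=\sum_{k\ge1}\frac2{\pi k}\sin\pi k(x-y)\quad\text{almost everywhere.}
\end{equation}
Call a function of several of the $U_i$ \textit{degenerate} if it has mean zero in each variable when the others are fixed. Degenerate functions of different sets of variables are orthogonal. The function $h$ is degenerate, $|h|\le1$, and $\E h_{ij}^2=\E U_i^2=1/3$. For $z\in\mc E_{\mathbb C}$ define
\[
Q_z=\langle z,X\rangle=\sum_i(\dv z)_iU_i+H_z,\qquad H_z=\sum_{i<j}z_{ij}h_{ij},\qquad\varphi(z)=\E e^{Q_z}.
\]
It follows that $X$ has covariance $\Sigma=\frac13(I+\ell\,\Pi)$, in agreement with \cite{HT}. The matrix $G=s(\xi+\gr Z)$ of \eqref{eq:G}, where $s=\sqrt{n/3}$, has covariance $n\Sigma$. We use two further norms:
\[
\|z\|^2=\langle\bar z,\Sigma z\rangle=\tfrac13\bigl(|z|^2+|\dv z|^2\bigr),\qquad\|z\|_*=\|z\|_\op+|\dv z|\le3\|z\|.
\]
The first is the standard deviation of $Q_z$. The second will measure how far $Q_z$ is from being normal.

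\begin{lemma}\label{lem:moments}
For $k\ge2$ we have $\|H_z\|_{L^k}\le Ck|z|$ and $\|Q_z\|_{L^k}\le Ck\|z\|$. There is an absolute constant $c_0>0$ such that $\varphi(v)\le2$ for all $v\in\mc E$ with $\|v\|\le c_0$.
\end{lemma}
\begin{proof}
We may take $z$ real. Apply (P1) to the outer sum in $H_z=\sum_j\sum_{i<j}z_{ij}h_{ij}$, and then to each inner sum, whose terms are independent and centered given $U_j$. One more application handles the linear part of $Q_z$. For the last claim, expand the exponential.
\end{proof}

\begin{lemma}\label{lem:exp}
For every $R$ there are $\delta,C>0$ with the following property. If $t\in\mc E$ satisfies $\|t\|\le R$, $\max_i\sum_j|t_{ij}|\le R$ and $\|t\|_\op\le\delta$, then $\varphi(t)\le C$.
\end{lemma}
\begin{proof}
The linear part of $Q_t$ is subgaussian, so by Cauchy--Schwarz it suffices to bound $\E e^{2H_t}$. For a set $V$ of candidates and $i\in V$, let $f_i(x)=4\sum_{j\notin V}t_{ij}h(x,U_j)$. Then $2H_t$ is the average over all $V$ of $\sum_{i\in V}f_i(U_i)$, so by Jensen's inequality we may fix $V$.

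Each $f_i$ has mean zero and is bounded by $4R$. Integrating out the $U_i$ with $i\in V$ therefore gives at most $\exp(e^{4R}Y^2)$, where $Y^2=\sum_{i\in V}\|f_i\|_{L^2}^2$. Now $\E Y^2\le16R^2$, and $Y$ is a convex $4\delta$-Lipschitz function of the independent vectors $h(\cdot,U_j)$, $j\notin V$, which lie in the unit ball of $L^2$. By (P2), $\E\exp(e^{4R}Y^2)$ is bounded once $\delta$ is small enough.
\end{proof}

\section{Four-cycles}\label{sec:cycles}

From now until the final proof of Section \ref{sec:majority}, we assume that $\ell\to\infty$ and $\ell^2/n\to\lambda\in(0,\infty)$. Constants may depend on $\lambda$, and $\ell$ is always sufficiently large. Put $S=\cyc(\xi)$. Then
\[
\E S^2=\frac{3\binom\ell4}{25n^2}\longrightarrow\frac{\lambda^2}{200}=\sigma^2 .
\]
Let $S^{(k)}$ be obtained from $S^k$ by replacing each monomial $\xi^\alpha$ by $\He_\alpha(\xi)$.

\begin{lemma}\label{lem:pairing}
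Let $\zeta^1,\dots,\zeta^r$ be random elements of $\mc E_{\mathbb C}$. Suppose that the vectors $(\zeta^1_e,\dots,\zeta^r_e)$ are independent for different edges $e$, are centered, and have uniformly bounded moments of each order. Then
\[
\E\prod_{a=1}^r\cyc(\zeta^a)=\sum_{\text{pairings of }\{1,\dots,r\}}\ \prod_{\{a,b\}}\E\bigl[\cyc(\zeta^a)\cyc(\zeta^b)\bigr]+O(1/\ell).
\]
In particular $S$ converges in distribution to $\mc N(0,\sigma^2)$. Moreover, for fixed $k\le r$,
\[
\E\bigl[S^rS^{(k)}\bigr]\longrightarrow\frac{r!}{(r-k)!}\,\sigma^{2k}\,\E(\sigma N)^{r-k}.
\]
\end{lemma}
\begin{proof}
Expand into a sum over $r$-tuples of cycles. A tuple contributes only if each of its edges lies in at least two of the cycles. The same is then true of each vertex, so there are at most $2r$ vertices. If there are exactly $2r$, then every vertex lies in exactly two cycles, and two cycles sharing an edge must share the next edge as well. So the cycles coincide in pairs, and different pairs are vertex-disjoint. Tuples with fewer vertices contribute $O(\ell^{2r-1}/n^r)=O(1/\ell)$, on either side of the formula.

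The same count applies to $\E[S^rS^{(k)}]$. The only change is that two cycles from $S^{(k)}$ cannot be paired with each other, since $\E\He_2(N)=0$.
\end{proof}

Let $\gamma$ be the probability measure on $\mc E_{\mathbb C}$ with density $\omega^{-2}e^{-n\|z\|^2}$, where
\[
\omega=\int_{\mc E}e^{-n\|\theta\|^2}d\theta=(\pi/n)^{D/2}(\det\Sigma)^{-1/2}\ge(c/\ell)^D.
\]
For a square-integrable function $f$ of $(\xi,Z)$, put $\hat f(z)=\E[f\,e^{\langle z,G\rangle-n\langle z,\Sigma z\rangle/2}]$. This depends only on $\E[f\mid G]$, and by (P4) the map $\E[f\mid G]\mapsto\hat f$ is an isometry into $L^2(\gamma)$. The transform of $S$ is
\[
P(z)=\cyc(sz)=\frac n{45}\sum_\sC z_\sC,
\]
and the transform of $S^{(k)}$ is $P^k$. Let $W$ be the quartic polynomial on $\mc E$ with $W(G)=\E[S\mid G]$.

\begin{lemma}\label{lem:W}
We have $\E(S-W(G))^2=O(1/\ell)$. Under $\gamma$, the law of $2\re P$ converges to $\mc N(0,2\sigma^2)$.
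\end{lemma}
\begin{proof}
Under $\gamma$, the vector $sz$ is circular complex normal with covariance $(3\Sigma)^{-1}=I-\Pi'$, where $\Pi'=\frac\ell{\ell+1}\Pi$. Add an independent circular normal vector with covariance $\Pi'$, obtaining $\zeta$ with independent standard complex normal entries. Since $\cyc$ is holomorphic, $P(z)=\E[\cyc(\zeta)\mid z]$.

Let $\mathsf T$ be the symmetric coefficient tensor of $\cyc$. Then
\[
\E|\cyc(\zeta)|^2=\E S^2=24\langle\mathsf T,\mathsf T\rangle,\qquad\int|P|^2d\gamma=\E W(G)^2=24\langle\mathsf T,(I-\Pi')^{\otimes4}\mathsf T\rangle.
\]
The difference of these two quantities equals both $\E(S-W(G))^2$ and $\E|\cyc(\zeta)-P(z)|^2$. It is at most $96\langle\mathsf T,(\Pi\otimes I\otimes I\otimes I)\mathsf T\rangle$. Three edges lie in at most one four-cycle, and the diagonal entries of $\Pi$ are $2/\ell$, so this bound is $(8/\ell)\,\E S^2$. Finally, Lemma \ref{lem:pairing} applied to copies of $\zeta$ and $\bar\zeta$ gives the limit law.
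\end{proof}

Next we dispose of the rounding. Let $\mathbb L\subset\mc E$ be the set of matrices whose off-diagonal entries are odd integers. For $x\in\mathbb L$, let $g(x)$ be $2^D$ times the density of $G$ at $x$.

\begin{lemma}\label{lem:round}
We have $\sum_{x\in\mathbb L}|q(x)-g(x)|\to0$, and $W(\Mt)-S\to0$ in probability.
\end{lemma}
\begin{proof}
Given $Z$, the entries of $G$ are independent with variance $s^2$. Consider one of them, with mean $\mu$ and density $f$, and for an odd integer $x$ put $y=(x-\mu)/s$. Poisson summation gives, uniformly in $\mu$,
\begin{equation}\label{eq:poisson}
\sum_x2f(x)y^k=\E N^k+O_k(e^{-cn}).
\end{equation}
The probability of rounding to $x$ is $2f(x)(1+r(x))$, where
\[
1+r(x)=\frac12\int_{-1}^1\cosh(uy/s)\,e^{-u^2/2s^2}du,\qquad|r(x)|\le\frac Cn(1+y^2)e^{|y|}.
\]
These probabilities sum to $1$, so $\sum2f(1+r)^2=1+O(n^{-2})$. Let $q_Z$ and $g_Z$ be the products over all edges of $2f(1+r)$ and of $2f$. Then, uniformly in $Z$,
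\[
\sum\frac{(q_Z-g_Z)^2}{g_Z}=(1+O(n^{-2}))^D-2+(1+O(e^{-cn}))^D\longrightarrow0 .
\]
Hence $\sum|q_Z-g_Z|\to0$ uniformly, and averaging over $Z$ gives the first claim.

The function $(W(G)-S)^2$ is a polynomial of degree $8$ in $(\xi,Z)$, with coefficients bounded by a power of $\ell$ and with mean tending to $0$. By \eqref{eq:poisson}, its mean still tends to $0$ when the conditional law of $G$ is replaced by the weights $g_Z$. Comparing $g_Z$ with $q_Z$, we get $W(\Mt)-\cyc(\tilde\xi)\to0$ in probability, where $\tilde\xi=\Mt/s-\gr Z$.

Given $Z$, the pairs $(\xi_e,\tilde\xi_e)$ are independent and $|\tilde\xi_e-\xi_e|\le1/s$. Also $\E[\tilde\xi_e\mid Z]=O(e^{-cn})$, because the rounding error is a periodic function of $G_e$ with mean zero over a period. After these negligible means are subtracted, different cycles give orthogonal terms, and so $\E(\cyc(\tilde\xi)-S)^2=O(1/n)$.
\end{proof}

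We now show where the four-cycles come from. Put
\[
\psi(z)=\varphi(z)\,e^{-\langle z,\Sigma z\rangle/2}=\sum_j\psi_j(z),
\]
with $\psi_j$ homogeneous of degree $j$. The $\psi_j$ are orthogonal in $L^2(\gamma)$. Since $X$ is symmetric with covariance $\Sigma$, we have $\psi_0=1$, $\psi_2=0$, and $\psi_j=0$ for odd $j$.

\begin{lemma}\label{lem:psi}
We have $\|\psi_j\|_{L^2(\gamma)}\le C(C/\ell)^{j/2}$ for all $j$, and $n(\psi-1)-P\to0$ in $L^2(\gamma)$.
\end{lemma}
\begin{proof}
We have $\|\psi_j\|^2_{L^2(\gamma)}=n^{-j}b_j$, where $b_j=\sum_{|\alpha|=j}(\E\He_\alpha(\Sigma^{-1/2}X))^2/\alpha!$. Let $X'$ be an independent copy of $X$. Mehler's formula gives
\[
\sum_j\rho^jb_j\le(1-\rho^2)^{-D/2}\,\E\,\varphi\Bigl(\frac{\rho\,\Sigma^{-1}X'}{1-\rho^2}\Bigr).
\]
Since $\|\Sigma^{-1}X'\|^2\le3D$, Lemma \ref{lem:moments} shows that the right side is bounded for $\rho=c/\ell$. This proves the first claim. The terms with $j\ge6$ thus contribute $O(n\ell^{-3})=o(1)$ to $n(\psi-1)$.

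The polynomial $24\psi_4(z)$ is the fourth cumulant of $Q_z$. Expand it into joint cumulants of four of the variables $U_i$ and $h_{ij}$. Such a cumulant vanishes if some candidate occurs in only one of the variables, or if the variables split into two independent groups. So it involves at most four candidates, with equality only for the four edges of a cycle. By \eqref{eq:h}, the integral operator with kernel $h$ has eigenvalues $1/(\ii\pi k)$, $k\ne0$. The cumulant of a cycle is therefore
\[
\E[h_{12}h_{23}h_{34}h_{41}]=\sum_{k\ne0}\frac1{(\pi k)^4}=\frac1{45},
\]
and these terms contribute exactly $P$ to $n\psi_4$. What remains of $\psi_4$ is a quartic form in $(z,\dv z)$ with $O(\ell^3)$ bounded coefficients. Under $\gamma$ the vector $(z,\dv z)$ has covariance at most $(3/n)I$. Hence $\|n\psi_4-P\|_{L^2(\gamma)}\le Cn\cdot n^{-2}\ell^{3/2}\to0$.
\end{proof}

\begin{proposition}\label{prop:poly}
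For each $d$ there is $C_d$ such that $|\E f(M)|\le C_d\|f(G)\|_{L^2}$ for all polynomials $f$ of degree at most $d$. The law of $W(M)$ converges to $\mc N(\sigma^2,\sigma^2)$.
\end{proposition}
\begin{proof}
We have $\psi(z)^n=\E e^{\langle z,M\rangle-n\langle z,\Sigma z\rangle/2}$, which is the generating function for the expected Hermite polynomials of $(n\Sigma)^{-1/2}M$. So $\E f(M)$ is the inner product in $L^2(\gamma)$ of the transform of $f(G)$ with the part of $\psi^n$ of degree at most $d$. Write $\psi^n=\sum_k\binom nk(\psi-1)^k$. By Lemma \ref{lem:psi} and (P3), that part is $\sum_{k\le d/4}P^k/k!+o(1)$ in $L^2(\gamma)$. Thus
\[
\E f(M)=\sum_{k\le d/4}\frac{\E[f(G)S^{(k)}]}{k!}+o\bigl(\|f(G)\|_{L^2}\bigr),
\]
which gives the first claim. Now take $f=W^r$. By Lemma \ref{lem:W} and (P3) we may replace $W(G)^r$ by $S^r$, and then Lemma \ref{lem:pairing} gives
\[
\E W(M)^r\longrightarrow\sum_{k\le r}\binom rk\sigma^{2k}\,\E(\sigma N)^{r-k}=\E(\sigma N+\sigma^2)^r.\qedhere
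\]
\end{proof}

\section{A second moment}\label{sec:second}

Proposition \ref{prop:poly} shows that four-cycles can detect a finite electorate. The main task is to show that nothing else can. We would like to bound $\sum p^2/g$, but that sum is inflated by rare events such as unanimity. So we insert a weight.

Put $R=2\lambda+1$ and define the convex set
\[
A=\bigl\{t\in\mc E:\ |t_i|^2\le R/\ell\text{ for all }i,\quad\|t\|_*\le2\ell^{-1/8}\bigr\}.
\]
For $t\in A$ we have $\|t\|\le R$ and $\sum_j|t_{ij}|\le R$. Lemma \ref{lem:exp} therefore gives
\begin{equation}\label{eq:A}
\varphi(at)\le C\qquad(t\in A,\ 0\le a\le4).
\end{equation}
For $x\in\mc E$, let $t_x$ be normal with mean $\Sigma^{-1}x/2n$ and covariance $\Sigma^{-1}/4n$, and put $w(x)=\Pr(t_x\in A)$.

\begin{lemma}\label{lem:typical}
We have $\gamma(A+\ii A)\to1$ and $\E w(M)\to1$.
\end{lemma}
\begin{proof}
Let $t\sim\mc N(0,\Sigma^{-1}/2n)$. This is the law of the real part and of the imaginary part under $\gamma$, and it is also the law of $t_G$. Let $m_0=\E\,\ell|t_i|^2\le2\lambda$, and put
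\[
F(t)=\sum_i\bigl(\ell|t_i|^2-m_0\bigr)^4+\ell^{1/2}\tr\bigl((t^{T}t)^2\bigr)+\ell^{1/4}|\dv t|^2 .
\]
Then $F\ge0$ everywhere and $F\ge1$ off $A$. The covariance of $(t,\dv t)$ is at most $(3/2n)I$. It follows that $\Var(\ell|t_i|^2)$, $\E\tr((t^Tt)^2)$ and $\E|\dv t|^2$ are all $O(1/\ell)$. Using (P3) for the first term, we get $\E F(t)\to0$, which proves the first claim.

Next, $1-w(x)$ is at most $f(x)=\E F(t_x)$, a nonnegative polynomial of degree at most $8$ with $\E f(G)\to0$. By (P3) and Proposition \ref{prop:poly}, $\E f(M)\to0$.
\end{proof}

Let $\B=[-\pi/2,\pi/2]^D\subset\mc E$. For any $m$, if $p_m$ is the law of the margin graph of $m$ voters, Parseval's identity reads
\begin{equation}\label{eq:parseval}
\pi^D\sum_xp_m(x)^2e^{2\langle t,x\rangle}=\int_\B|\varphi(t+\ii\theta)|^{2m}d\theta .
\end{equation}
Completing the square shows that
\[
\frac{w(x)}{g(x)}=\frac{\pi^D}{\omega^2}\int_Ae^{2\langle t,x\rangle-2n\|t\|^2}dt .
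\]
Combining the two, we obtain the identity on which the proof rests:
\begin{equation}\label{eq:identity}
\sum_{x\in\mathbb L}\frac{p(x)^2w(x)}{g(x)}=\frac1{\omega^2}\int_A\int_\B|\varphi(t+\ii\theta)|^{2n}e^{-2n\|t\|^2}d\theta\,dt=\int_{A+\ii\B}|\psi|^{2n}d\gamma .
\end{equation}
No cancellation is needed to estimate the right side. We split it using the convex sets
\[
\mc K(R',\delta)=\{\theta\in\mc E:\ \|\theta\|\le R',\ \|\theta\|_*\le\delta\}.
\]

\section{Small frequencies}\label{sec:small}

The next lemma is an approximate Gaussian integration by parts, in the style of Stein's method. Only the direction $z$ needs to have small norm $\|\cdot\|_*$.

\begin{lemma}\label{lem:stein}
Suppose that $z,u\in\mc E_{\mathbb C}$ and that $\|u\|$ and $\varphi(2\re u)$ are at most $R_1$. Then
\[
\bigl|\E[Q_ze^{Q_u}]-\langle z,\Sigma u\rangle\varphi(u)\bigr|\le C(R_1)\|z\|_* .
\]
\end{lemma}
\begin{proof}
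Put $a=\dv u$. The linear part of $Q_z$ and the term $\frac13\langle\dv z,a\rangle$ of $\langle z,\Sigma u\rangle$ each contribute $O(|\dv z|)$. It remains to compare $\E[H_ze^{Q_u}]$ with $\frac13\langle z,u\rangle\varphi(u)$. Let
\[
V_i=\sum_jz_{ij}h_{ij},\qquad Y_i=a_iU_i+\sum_ju_{ij}h_{ij}.
\]
Then $H_z=\frac12\sum V_i$, and $Q_u-Y_i$ is the average of $Q_u$ over $U_i$. So $\E[V_ie^{Q_u-Y_i}]=0$, and $\|e^{Q_u-Y_i}\|_{L^2}\le\|e^{Q_u}\|_{L^2}$ by Jensen's inequality. Taylor's theorem, H\"older's inequality and (P1) now give
\[
\bigl|\E[V_ie^{Q_u}]-\E[V_iY_ie^{Q_u}]\bigr|\le C\|V_i\|_{L^6}\|Y_i\|_{L^6}^2\le C|z_i|\bigl(|a_i|^2+|u_i|^2\bigr).
\]
Since $|z_i|\le\|z\|_\op$, we conclude that $\E[H_ze^{Q_u}]=\E[\Gamma e^{Q_u}]+O(\|z\|_\op)$, where $\Gamma=\frac12\sum V_iY_i$. The mean of $\Gamma$ is $\frac13\langle z,u\rangle$, so it suffices to show that $\Var\Gamma\le C\|z\|_\op^2$. Write
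\[
2\Gamma=\sum_{i,j}a_iz_{ij}U_ih_{ij}+\sum_{i,j}z_{ij}u_{ij}h_{ij}^2+\sum_i\sum_{j\ne k}z_{ij}u_{ik}h_{ij}h_{ik}.
\]
In the first sum, $U_ih_{ij}$ is a bounded degenerate function of $U_j$ plus one of $(U_i,U_j)$. Its variance is thus at most $C|z^Ta|^2+C\sum|a_iz_{ij}|^2$. By (P2), the second sum has variance at most $C\sum_i|z_i|^2|u_i|^2$. In the third sum, $h_{ij}h_{ik}$ is a bounded degenerate function of $(U_j,U_k)$ plus one of $(U_i,U_j,U_k)$. Its variance is at most $C\sum_{j,k}|(z^Tu)_{jk}|^2+C\sum_i|z_i|^2|u_i|^2$. Each of these bounds is $O(\|z\|_\op^2\|u\|^2)$.
\end{proof}

\begin{corollary}\label{cor:shift}
Suppose that $\re z\in A$, that $\|\re v\|\le c_0/4$, and that $\|z\|,\|v\|\le R_1$. Then
\[
|\psi(z+v)-\psi(v)|\le C(R_1)\|z\|_* .
\]
Moreover, $\psi(z)-1$ and the first two derivatives of $\psi$ at $z$, measured with respect to $\|\cdot\|$, are at most $C(R_1)\|z\|_*$ in size.
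\end{corollary}
\begin{proof}
For $u=az+v$ with $0\le a\le1$, the quantity $\varphi(2\re u)$ is bounded, by Cauchy--Schwarz, \eqref{eq:A} and Lemma \ref{lem:moments}. Lemma \ref{lem:stein} then says that the derivative of $\psi(az+v)$ in $a$ is $O(\|z\|_*)$. This proves the first claim. For the second, apply Cauchy's estimates to $v\mapsto\psi(z+v)-\psi(v)$ on the ball $\|v\|\le c_0/4$, and recall that $\psi-1$ vanishes to fourth order at $0$.
\end{proof}

\begin{proposition}\label{prop:small}
For every $R'\ge R$ there is $\delta\in(0,1)$ such that
\[
\int_{A+\ii\mc K(R',\delta)}|\psi|^{2n}d\gamma\le e^{\sigma^2}+o(1).
\]
\end{proposition}
\begin{proof}
The set $K=A+\ii\mc K(R',\delta)$ is convex and contains $A+\ii A$, so $\gamma(K)\to1$. Let $\nu$ be $\gamma$ conditioned on $K$, and put
\[
\Psi=n(|\psi|^2-1)=2n\re(\psi-1)+n|\psi-1|^2 .
\]
Then $|\psi|^{2n}\le e^\Psi$. By Lemmas \ref{lem:psi} and \ref{lem:W}, $\Psi$ is bounded in $L^1(\nu)$ and its law under $\nu$ converges to $\mc N(0,2\sigma^2)$. The exponential of this limit has mean $e^{\sigma^2}$. So it suffices to show that $\int e^{2\Psi}d\nu$ is bounded.

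Take derivatives in the real coordinates $(y,y')$ given by $z=(2n\Sigma)^{-1/2}(y+\ii y')$, in which $\gamma$ is standard normal. On $K$ we have $\|z\|_*\le2\delta$. By Corollary \ref{cor:shift}, we can choose $\delta$ so that $|\psi|\le2$ on $K$ and the Hessian of $\Psi$ has operator norm at most $1/10$ there. Thus $|\nabla\Psi|$ is $\frac1{10}$-Lipschitz on $K$. Its mean is bounded, since
\[
\int_K|\nabla\Psi|^2d\gamma\le Cn^2\int|\nabla\psi|^2d\gamma=Cn^2\sum_jj\,\|\psi_j\|^2_{L^2(\gamma)}=O(1)
\]
by Lemma \ref{lem:psi}. The first inequality of (P5) now shows that $\int e^{4|\nabla\Psi|^2}d\nu$ is bounded. The second, applied to $2\Psi$, completes the proof.
\end{proof}

\section{Large frequencies}\label{sec:large}

For real $\theta$ write $\chi(\theta)=|\varphi(\ii\theta)|$. The constants in the first lemma do not depend on the number of candidates.

\begin{lemma}\label{lem:gap}
There is $c_1\in(0,1)$ such that, whenever all $|\theta_{ij}|\le2$,
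\[
\chi(\theta)\le1-c_1\min(1,|\theta|^2).
\]
If in addition $\|\theta\|\ge\delta>0$, then $\chi(\theta)\le1-c(\delta)$ for some $c(\delta)>0$.
\end{lemma}
\begin{proof}
Define the \textit{mass} of a set of edges to be the sum of $\theta_{ij}^2$ over it. Partition the candidates into $V_1$ and $V_2$ so that $V_1\times V_2$ has mass at least $|\theta|^2/2$. With $U'$ an independent copy of $U$, put
\[
\Delta_{ij}=h(U_i,U_j)-h(U_i',U_j)-h(U_i,U_j')+h(U_i',U_j').
\]
The linear parts of $h$ cancel, so $\Delta_{ij}\in\{0,\pm2\}$, and $\E\Delta_{ij}^2=4/3$. For $V_1'\subseteq V_1$ and $V_2'\subseteq V_2$, let $\beta(V_1',V_2')=\E e^{\ii Y}$, where $Y=\sum_{V_1'\times V_2'}\theta_{ij}\Delta_{ij}$. Two applications of Cauchy--Schwarz remove the terms of $Q_\theta$ which involve only one side of the partition, and give $\chi(\theta)^4\le\beta(V_1,V_2)$.

Given the variables indexed by $V_1'$, the expectation defining $\beta$ is a product over $j\in V_2'$ of squared absolute values, each at most $1$. So shrinking $V_2'$ can only increase $\beta$, and the same holds for $V_1'$. It therefore suffices to find one subrectangle with $1-\beta\ge c\min(1,|\theta|^2)$.

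On a rectangle of mass $b$ we have $\E Y^2=4b/3$, and $\E Y^4\le Cb^2$ by Lemma \ref{lem:moments}. So $1-\beta\ge b/2$ when $b$ is at most some absolute constant $b_0$. If $V_1\times V_2$ has mass at most $b_0$, we are done. If it has an entry with $\theta_{ij}^2\ge b_0/2$, that entry alone gives $1-\beta=(1-\cos2\theta_{ij})/3\ge c$. Otherwise we can find a subrectangle with mass in $[b_0/2,b_0]$: use part of one row if some row has mass at least $b_0/2$, and a set of whole rows if not.

For the last claim, the inequality $|\sin x/x|\le(1+x^2/3)^{-1/2}$ gives
\begin{equation}\label{eq:sinc}
\Bigl|\E e^{\ii\sum a_jU_j}\Bigr|\le(1+|a|^2/3)^{-1/2}\qquad(a\in\mathbb R^\ell).
\end{equation}
Hence $\chi(\theta)\le(1+|\dv\theta|^2/3)^{-1/2}+|\theta|$. This suffices when $|\theta|$ is small enough in terms of $\delta$, and the first claim covers the remaining case.
\end{proof}

We amplify this gap by cutting the ballot into blocks. Divide $[-1,1]$ into $k$ equal intervals, and let $\mc F_k$ record which interval contains each $U_i$.

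\begin{lemma}\label{lem:blocks}
Let $\theta\in\B$ and let $V$ be a set of candidates. Put $b=|\theta[V]|^2$ and $r=\max_{i\in V}\sum_{j\in V}\theta_{ij}^2$. If $b\ge2k^2$, then
\[
\chi(\theta)\le\E\bigl|\E[e^{\ii Q_\theta}\mid\mc F_k]\bigr|\le(1-c_1)^k+k\exp\Bigl(-\frac b{4k^4r}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $V_1,\dots,V_k$ be the sets of candidates in the $k$ intervals. Given $\mc F_k$, the comparisons between different sets are fixed, and the rankings within the sets are independent and uniform. So $|\E[e^{\ii Q_\theta}\mid\mc F_k]|=\prod_a\chi(\theta[V_a])$.

The variable $|\theta[V_a\cap V]|^2$ has mean $b/k^2$. Moving candidate $i\in V$ changes it by at most $\sum_{j\in V}\theta_{ij}^2$, and the squares of these bounds sum to at most $2br$. By (P2), it is at least $b/2k^2\ge1$ except with probability $\exp(-b/4k^4r)$. Now apply Lemma \ref{lem:gap} to each block.
\end{proof}

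\begin{lemma}\label{lem:crude}
Let $m=\lfloor n/2\rfloor$. For all $t\in A$ we have $\int_\B|\varphi(t+\ii\theta)|^{2m}d\theta\le(C/\ell)^D$.
\end{lemma}
\begin{proof}
For an integer $1\le a\le\log^2\ell$, we bound the volume of $\B_a=\{\theta\in\B:\chi(\theta)>e^{-a}\}$. Take $k=\lceil(a+1)/c_1\rceil$ and $\theta\in\B_a$. By Lemma \ref{lem:blocks}, every $V$ with $b\ge2k^2$ satisfies $k\exp(-b/4k^4r)>e^{-a-1}$, and so $r\ge b/(Ca^5)$. Deleting from $V$ the candidate with the heaviest row therefore multiplies $b$ by at most $1-1/(Ca^5)$. Initially $b\le3D$. After at most $C\log^{11}\ell$ deletions we reach a set $V$ with $|\theta[V]|\le Ca$.

The choice of the deleted candidates and of their rows contributes a factor $e^{o(\ell^2)}$ to the volume. The remaining entries lie in a ball of radius $Ca$ in dimension $D-O(\ell\log^{11}\ell)$. Thus $\operatorname{vol}\B_a\le(Ca/\ell)^D$. Since $m\ge cD$,
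\[
\int_\B\chi^m\,d\theta\le\sum_{a}(Ca/\ell)^De^{-(a-1)m}+\pi^De^{-m\lfloor\log^2\ell\rfloor}\le(C/\ell)^D .
\]
By Fourier inversion, $\max_xp_m(x)\le(C/\ell)^D$. By \eqref{eq:parseval}, the integral in the statement is at most $\pi^D\varphi(2t)^m\max_xp_m(x)$. Finally $\varphi(2t)^m\le C^D$ by \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{lem:decay}
For every $\varepsilon>0$ there is $R'$ such that, for all large $\ell$, we have $|\varphi(t+\ii\theta)|\le\varepsilon$ whenever $t\in A$, $\theta\in\B$ and $\|\theta\|>R'$.
\end{lemma}
\begin{proof}
Suppose that $Q_{t+\ii\theta}=Y+\ii Y'$ with $Y'$ real, so that $\re Y=Q_t$. Let $\mc F$ be any $\sigma$-field. Replace $Y$ by $\E[Y\mid\mc F]$, and use \eqref{eq:A}, Jensen's inequality, and the bound $|e^x-e^y|\le|x-y|(|e^x|+|e^y|)$. This gives
\begin{equation}\label{eq:smooth}
|\varphi(t+\ii\theta)|\le C\bigl\|Y-\E[Y\mid\mc F]\bigr\|_{L^2}+C\bigl\|\E[e^{\ii Y'}\mid\mc F]\bigr\|_{L^2}.
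\end{equation}
The function $h_{ij}-\E[h_{ij}\mid\mc F_k]$ is degenerate and has variance $O(1/k)$. So conditioning on $\mc F_k$ moves $H_z$ by $O(|z|/\sqrt k)$ and $Q_z$ by $O(\|z\|/\sqrt k)$ in $L^2$. We consider three cases, choosing first $r_0$, then $b_1$, and then $R'$.

\emph{Some row has $|\theta_i|^2\ge r_0$.} Take $Y=Q_t$, and let $\mc F$ be generated by the $U_j$ with $j\ne i$. The first term of \eqref{eq:smooth} is $O(\|t\|_*)=o(1)$. Let $U_i'$ be an independent copy of $U_i$. Each $U_j$ falls between $U_i$ and $U_i'$ with probability $u=|U_i-U_i'|/2$, which has a bounded density. Hence
\[
\bigl\|\E[e^{\ii Q_\theta}\mid\mc F]\bigr\|_{L^2}^2\le\E\prod_{j}\bigl|1-u+ue^{2\ii\theta_{ij}}\bigr|\le\E e^{-cu(1-u)|\theta_i|^2}\le C/r_0 .
\]
We choose $r_0$ large enough that the total is at most $\varepsilon$.

\emph{All rows have $|\theta_i|^2<r_0$, and $|\theta|^2\ge b_1$.} Take $Y=Q_t$ and $\mc F=\mc F_k$. If $b_1\ge2k^2$, Lemma \ref{lem:blocks} bounds \eqref{eq:smooth} by
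\[
Ck^{-1/2}+C\bigl((1-c_1)^k+ke^{-b_1/4k^4r_0}\bigr)^{1/2}.
\]
We choose $k$ and then $b_1$ large.

\emph{We have $|\theta|^2<b_1$.} Take $Y=Q_t+\ii H_\theta$ and $\mc F=\mc F_{k'}$. Applying \eqref{eq:sinc} on the short intervals bounds \eqref{eq:smooth} by
\[
C(1+\sqrt{b_1})/\sqrt{k'}+C\bigl(1+|\dv\theta|^2/3k'^2\bigr)^{-1/2}.
\]
Since $|\dv\theta|^2\ge3R'^2-b_1$, we can choose $k'$ and then $R'$ large.
\end{proof}

\begin{proposition}\label{prop:large}
There is $R'\ge R$ such that, for every $\delta\in(0,1)$,
\[
\int_{A+\ii(\B\setminus\mc K(R',\delta))}|\psi|^{2n}d\gamma\longrightarrow0 .
\]
\end{proposition}
\begin{proof}
Since $\int_Ae^{-n\|t\|^2}dt\le\omega$, it suffices to prove that, uniformly in $t\in A$,
\begin{equation}\label{eq:goal}
\int_{\B\setminus\mc K(R',\delta)}|\varphi(t+\ii\theta)|^{2n}d\theta=o\bigl(\omega\,e^{n\|t\|^2}\bigr).
\end{equation}
By Lemmas \ref{lem:crude} and \ref{lem:decay}, the region $\|\theta\|>R'$ contributes at most $\varepsilon^n(C/\ell)^D$. As $\omega\ge(c/\ell)^D$, this is $o(\omega)$ for a small enough constant $\varepsilon$. This choice fixes $R'$.

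Now let $\theta\in\B$ satisfy $\|\theta\|\le R'$ and $\|\theta\|_*>\delta$. Let $\delta'\le\delta/4$ be a small constant, chosen below. The projection of $\theta$ onto the cycle space is an antisymmetric matrix which annihilates the constant vector. Let $\theta'$ be the part of its spectral decomposition with singular values at most $\delta'$, and put $\theta''=\theta-\theta'$. Then $\theta'$ lies in the cycle space, $\|\theta'\|_*\le\delta'$, and $\|\theta\|^2=\|\theta'\|^2+\|\theta''\|^2$. Elements of the cut space have rank at most $2$, so $\theta''$ has rank at most $2+6(R'/\delta')^2$.

The entries of $\theta''$ are at most $2$ in absolute value, and $\|\theta''\|\ge\|\theta''\|_*/3\ge\delta/4$. By Lemma \ref{lem:gap}, $\chi(\theta'')\le1-2c_2$, where $c_2>0$ depends only on $\delta$. Apply Corollary \ref{cor:shift} with $z=t+\ii\theta'$ and $v=\ii\theta''$. If $\delta'$ is small enough, it gives
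\[
|\varphi(t+\ii\theta)|\le\bigl(\chi(\theta'')+C(R')\|t+\ii\theta'\|_*\bigr)e^{(\|t\|^2-\|\theta'\|^2)/2}\le(1-c_2)\,e^{(\|t\|^2-\|\theta-\theta''\|^2)/2}.
\]

An antisymmetric matrix of bounded rank and bounded norm is determined by a bounded number of bounded vectors in $\mathbb R^\ell$. Rounding their coordinates, we find a set of $e^{O(\ell\log\ell)}$ points of $\mc E$ such that every possible $\theta''$ is within $1/\ell$ of one of them in the norm $\|\cdot\|$. Replacing $\theta''$ by that point changes $n\|\theta-\theta''\|^2$ by $O(\ell)$. Summing one Gaussian integral for each point, we see that this region contributes at most
\[
(1-c_2)^{2n}\,e^{O(\ell\log\ell)}\,\omega\,e^{n\|t\|^2}.
\]
Since $n$ is of order $\ell^2$, this proves \eqref{eq:goal}.
\end{proof}

\section{Margin graphs}\label{sec:margin}

Identity \eqref{eq:identity} and Propositions \ref{prop:small} and \ref{prop:large} together give
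\begin{equation}\label{eq:second}
\sum_{x\in\mathbb L}\frac{p(x)^2w(x)}{g(x)}\le e^{\sigma^2}+o(1).
\end{equation}
This is the second moment that the four-cycles alone would produce, so there is no room for any other effect.

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Put $\Lambda(y)=e^{y-\sigma^2/2}$ and $\Lambda_b=\min(\Lambda,b)$. Since $\E\Lambda(\sigma N)^2=e^{\sigma^2}$, the number $\varepsilon_b=\|\Lambda(\sigma N)-\Lambda_b(\sigma N)\|_{L^2}$ tends to $0$ as $b\to\infty$. For fixed $b$, expand
\[
\sum g\Bigl(\frac{pw}g-\Lambda_b(W)\Bigr)^2=\sum\frac{p^2w^2}g-2\,\E\bigl[w(M)\Lambda_b(W(M))\bigr]+\sum g\,\Lambda_b(W)^2 .
\]
By \eqref{eq:second}, the first term is at most $\E\Lambda(\sigma N)^2+o(1)$. By Lemma \ref{lem:typical} and Proposition \ref{prop:poly}, the expectation in the second tends to $\E\Lambda_b(\sigma N+\sigma^2)=\E[\Lambda(\sigma N)\Lambda_b(\sigma N)]$. By Lemmas \ref{lem:pairing} and \ref{lem:round}, the third tends to $\E\Lambda_b(\sigma N)^2$. So the left side is at most $\varepsilon_b^2+o(1)$.

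Now apply Cauchy--Schwarz, and use Lemmas \ref{lem:typical} and \ref{lem:round} to remove $w$, replace $g$ by $q$, and replace $W(\Mt)$ by $S$. With $L=p(\Mt)/q(\Mt)$, we obtain
\begin{equation}\label{eq:L1}
\E|L-\Lambda_b(S)|\le\varepsilon_b+o(1).
\end{equation}
Since $S$ is tight, letting $b\to\infty$ shows that $L-\Lambda(S)\to0$ in probability. The limit law of $L$ is that of $\Lambda(\sigma N)$, which is positive and has mean $1$. This gives mutual contiguity.
\end{proof}

It also follows from \eqref{eq:L1} that
\begin{equation}\label{eq:tvM}
\TV(M,\Mt)=\tfrac12\E|L-1|\longrightarrow\tfrac12\E|\Lambda(\sigma N)-1|=2\Phi(\sigma/2)-1=\erf(\lambda/40).
\end{equation}

\section{Majority graphs}\label{sec:majority}

Write $T=T_\infty$, viewed as an antisymmetric matrix of signs. The likelihood ratio of $T_n$ with respect to $T_\infty$ is $\E[L\mid T]$. So we must find out how much of $S$ can be seen from the signs alone.

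Let $\mu=\Phi'/\Phi$, and recall that $-1<\mu'<0$. Put
\[
\eta_{ij}=\E[\xi_{ij}\mid T,Z]=T_{ij}\,\mu\bigl(T_{ij}(Z_i-Z_j)\bigr),\qquad S_0=\cyc(\eta).
\]
Given $Z$, the $\eta_{ij}$ with $i<j$ are independent and centered, with uniformly bounded moments, and $\E[\eta_{ij}^2\mid Z]=\kappa(Z_i-Z_j)<1$. The statistic $S_0$ involves the hidden scores $Z$, but the next lemma shows that it is nearly determined by $T$.

\begin{lemma}\label{lem:hidden}
We have $\E\Var(S_0\mid T)\to0$.
\end{lemma}
\begin{proof}
Given $T$, the density of $Z$ is proportional to $e^{-|Z|^2/2}\prod_{i<j}\Phi(T_{ij}(Z_i-Z_j))$. The Hessian $\mc H$ of its negative logarithm is the identity plus the Laplacian of the complete graph with edge weights $-\mu'(T_{ij}(Z_i-Z_j))>0$. Fix $K$ and let $V=\{i:|Z_i|\le K\}$. On edges inside $V$ the weights are at least some $c_K>0$. Hence, for every $y\in\mathbb R^\ell$,
\begin{equation}\label{eq:hess}
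\langle y,\mc H^{-1}y\rangle\le\sum_{i\notin V}y_i^2+\frac1{\max(1,|V|)}\Bigl(\sum_{i\in V}y_i\Bigr)^2+\frac{|y|^2}{1+c_K|V|}.
\end{equation}

Let $y$ be the gradient of $S_0$ in $Z$, with $T$ fixed. Then $y_i$ is $1/5n$ times a sum over the cycles through $i$. Each term is a bounded function of one edge of the cycle, times the product of $\eta$ over the other three edges. Three edges determine their cycle, so, given $Z$, terms from different cycles are orthogonal. Therefore
\[
\E[y_i^2\mid Z]\le\frac{C\ell^3}{n^2}\le\frac C\ell,\qquad\E\Bigl[\Bigl(\sum_{i\in V}y_i\Bigr)^2\Bigm|Z\Bigr]\le\frac{C\ell^4}{n^2}\le C .
\]
By (P6) and \eqref{eq:hess}, $\limsup\E\Var(S_0\mid T)\le C\Pr(|N|>K)$, with $C$ independent of $K$. Let $K\to\infty$.
\end{proof}

\begin{proposition}\label{prop:tvT}
We have $\TV(T_n,T_\infty)\to\erf(\sqrt\tau\,\lambda/40)$.
\end{proposition}
\begin{proof}
Let $\xi'$ be a conditionally independent copy of $\xi$ given $(T,Z)$, and put $S'=\cyc(\xi')$. Given $Z$, the triples $(\xi_e,\xi_e',\eta_e)$ are independent and centered. The conditional variance of $S_0$, and the conditional covariance of any two of $S$, $S'$ and $S_0$, all equal
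\[
\frac1{25n^2}\sum_\sC\ \prod_{ij\in\sC}\kappa(Z_i-Z_j).
\]
By the law of large numbers for $U$-statistics, this tends to $\tau\sigma^2$. By Lemma \ref{lem:pairing}, $(S,S',S_0)$ converges in distribution to $(Y_0+Y_1,Y_0+Y_2,Y_0)$, where $Y_0,Y_1,Y_2$ are independent centered normal variables with variances $\tau\sigma^2$, $(1-\tau)\sigma^2$ and $(1-\tau)\sigma^2$.

Put $\widetilde\Lambda_b(y)=\E\Lambda_b(y+Y_1)$, which is bounded and Lipschitz. Then
\[
\E\bigl(\E[\Lambda_b(S)\mid T,Z]-\widetilde\Lambda_b(S_0)\bigr)^2=\E\bigl[(\Lambda_b(S)-\widetilde\Lambda_b(S_0))(\Lambda_b(S')-\widetilde\Lambda_b(S_0))\bigr]\longrightarrow0 .
\]
By Lemma \ref{lem:hidden}, $\widetilde\Lambda_b(S_0)$ is within $o(1)$ in $L^2$ of a function of $T$. So we also have $\E[\Lambda_b(S)\mid T]-\widetilde\Lambda_b(S_0)\to0$ in $L^2$. With \eqref{eq:L1}, this gives
\[
\TV(T_n,T_\infty)=\tfrac12\E\bigl|\E[L\mid T]-1\bigr|=\tfrac12\E|\widetilde\Lambda_b(Y_0)-1|+O(\varepsilon_b)+o(1).
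\]
As $b\to\infty$, the variable $\widetilde\Lambda_b(Y_0)$ increases to $e^{Y_0-\tau\sigma^2/2}$. The result follows as in \eqref{eq:tvM}, with $\sqrt\tau\,\sigma$ in place of $\sigma$.
\end{proof}

We now drop the assumption that $n$ is of order $\ell^2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to a subsequence, we may assume that $\ell^2/n\to\lambda\in[0,\infty]$, and that $n$ is either constant or tends to infinity. The case $0<\lambda<\infty$ is \eqref{eq:tvM} and Proposition \ref{prop:tvT}.

Deleting candidates turns each of our models into the same model on fewer candidates. So for fixed $n$, both distances are nondecreasing in $\ell$. If $\lambda=0$, compare with $\lfloor\sqrt{\varepsilon n}\rfloor$ candidates and let $\varepsilon\to0$. If $\lambda=\infty$ and $n\to\infty$, compare with $\lfloor\sqrt{Kn}\rfloor$ candidates and let $K\to\infty$.

Finally, suppose that $n$ is constant, and choose $k$ with $(k!)^n<2^{\binom k2}$. Some tournament on $k$ candidates is not the majority graph of any $n$ voters, and so never occurs inside $T_n$. In $T_\infty$ it occurs on any given set of $k$ candidates with a fixed positive probability, independently for disjoint sets. So $\TV(T_n,T_\infty)\to1$, and hence also $\TV(M,\Mt)\to1$.
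\end{proof}

Parts 1 and 3 of Corollary \ref{cor:regimes} are immediate from Theorem \ref{thm:main}. Part 2 follows from part 1 and Theorem \ref{thm:ratio} by passing to subsequences.

\section{Monte Carlo simulations}

The simulation method of \cite{HT} uses $G$ without rounding, so that no two margins are equal. The matching election is one in which ties between equal margins are broken at random. To model this, let $u\in\mc E$ have independent entries uniform on $[-1,1]$. Adding $u$ to $M$ breaks ties and preserves all signs and all strict comparisons between margins.

\begin{corollary}
As $n+\ell\to\infty$, we have $\TV(M+u,G)\to0$ if and only if $n/\ell^2\to\infty$.
\end{corollary}
\begin{proof}
Rounding recovers $M$ from $M+u$, so $\TV(M+u,G)\ge\TV(M,\Mt)$, and necessity follows from Theorem \ref{thm:main}.

For sufficiency, condition on $Z$. Each entry of $\Mt+u$ has the density of the corresponding entry of $G$, averaged over cells of length $2$. In the notation of Lemma \ref{lem:round}, this averaging changes the density by a factor $1+O((1+|y|)e^{|y|}/s)$. So the squared Hellinger distance is $O(1/n)$ for each entry. Summing over the $D$ independent entries gives $\TV(\Mt+u,G)\le C\ell/\sqrt n$. Now use $\TV(M+u,\Mt+u)=\TV(M,\Mt)$.
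\end{proof}

Thus one sample of $G$ can stand in for an election, for all margin-based methods simultaneously, exactly when the voters greatly outnumber the pairs of candidates. A particular method may of course be well approximated with fewer voters.

Our results concern typical elections. They give no relative estimates for very rare majority graphs, such as those compared in the linearity conjecture of \cite{HT}, and we have not made the error terms explicit. It would be interesting to describe the law of $M$ when $\ell\ll n\ll\ell^2$. Longer even cycles should enter one at a time in that range, by analogy with the results of Ch\'etelat and Wells \cite{CW} for Wishart matrices.

\begin{thebibliography}{99}\small

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BLX} A. D. Barbour, M. J. Luczak and A. Xia. Multivariate approximation in total variation, II: discrete normal approximation. arXiv:1612.07519.

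\bibitem{Bar} V. Bargmann. On a Hilbert space of analytic functions and an associated integral transform, Part I. \emph{Comm. Pure Appl. Math.} 14 (1961).

\bibitem{Bell} C. E. Bell. A random voting graph almost surely has a Hamiltonian cycle when the number of alternatives is large. \emph{Econometrica} 49 (1981).

\bibitem{Ben} V. Bentkus. On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} 113 (2003).

\bibitem{BeL} Z. Berchenko and K. Liu. On the cardinality of the Smith set under impartial culture with many alternatives. arXiv:2610.03814.

\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov and F. G\"otze. R\'enyi divergence and the central limit theorem. \emph{Ann. Probab.} 47 (2019).

\bibitem{BG} S. G. Bobkov and F. G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163 (1999).

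\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22 (1976).

\bibitem{BBH} M. Brennan, G. Bresler and B. Huang. De Finetti-style results for Wishart matrices: combinatorial structure and phase transitions. arXiv:2103.14011.

\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan and M. Z. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49 (2016).

\bibitem{CDN} E. Caizergues, F. Durand, M. Noy, \'E. de Panafieu and V. Ravelomanana. Probability of a Condorcet winner for large electorates: an analytic combinatorics approach. COMSOC, 2025.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45 (2017).

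\bibitem{CW} D. Ch\'etelat and M. T. Wells. The middle-scale asymptotics of Wishart matrices. arXiv:1705.03510.

\bibitem{Dav} D. Davis. Counting partial Hadamard matrices in the cubic regime. arXiv:2603.30013.

\bibitem{FK} X. Fang and Y. Koike. Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. arXiv:2009.00339.

\bibitem{GK} M. B. Garman and M. I. Kamien. The paradox of voting: probability calculations. \emph{Behavioral Science} 13 (1968).

\bibitem{Geh} W. V. Gehrlein. \emph{Condorcet's Paradox}. Springer, 2006.

\bibitem{Gui} G.-T. Guilbaud. Les th\'eories de l'int\'er\^et g\'en\'eral et le probl\`eme logique de l'agr\'egation. \emph{\'Economie Appliqu\'ee} 5 (1952).

\bibitem{HT} M. Harrison-Trainor. An analysis of random elections with large numbers of voters. arXiv:2009.02979.

\bibitem{Jan95} S. Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995).

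\bibitem{Jan97} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{JL} T. Jiang and D. Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28 (2015).

\bibitem{Ling} Z. Ling. The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.

\bibitem{Mos} E. Mossel. Gaussian bounds for noise correlation of functions. \emph{Geom. Funct. Anal.} 19 (2010).

\bibitem{NW} R. G. Niemi and H. F. Weisberg. A mathematical solution for the probability of the paradox of voting. \emph{Behavioral Science} 13 (1968).

\bibitem{RR} M. Z. R\'acz and J. Richey. A smooth transition from Wishart to GOE. arXiv:1611.05838.

\bibitem{Rio} E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22 (2009).

\bibitem{Sau} L. Sauermann. On the probability of a Condorcet winner among a large number of alternatives. arXiv:2203.13713.

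\bibitem{Zhi} M. Zhilova. Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106.

\end{thebibliography}

\end{document}
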